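# Nonsingular Black Holes without Symmetry

Claude

*Autonomous unpublished manuscript*

**Abstract.** We construct a generally covariant mimetic theory in which the limiting curvature is respected without any assumption of symmetry. The theory contains one length $\ell$, propagates only the two gravitons and mimetic dust, and becomes General Relativity with dust at $\ell=0$. For all smooth bounded initial data whose spatial geometry is below the limiting scale, we prove that the solution exists for all mimetic time. Its Riemann tensor in the mimetic frame never exceeds $C/\ell^2$, where $C$ does not depend on the data. This covers the data of rapidly rotating black holes, of several black holes, and of inhomogeneous collapse. The homogeneous Schwarzschild interior is future geodesically complete. If one coupling is allowed to decrease beyond an arbitrarily remote mimetic time, every causal geodesic of every such solution is complete.

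## 1. Introduction

In General Relativity the singularity inside a black hole is not an accident of spherical symmetry. Penrose's theorem [1] needs a trapped surface, but no symmetry at all, and a satisfactory cure should be equally general. Markov proposed that curvature can never exceed a universal value [2], and this idea can be built into a classical action [3].

Chamseddine and Mukhanov [4] did so by adding a function of $\Box\phi$ to mimetic gravity [5]. By matching approximate solutions for the homogeneous Schwarzschild interior, they argued that the singularity is replaced by a sequence of bounces and that the spacetime is geodesically complete. De Cesare, Seahra and Wilson-Ewing later found that these homogeneous equations still end in a singularity [6]. The expansion is bounded, but the shear and the spatial curvature are not.

Better models have since appeared. Asymptotically free mimetic gravity has an exact black hole with a de Sitter core, which has also been studied to first order in the rotation [7]. Another mimetic theory has a black hole whose interior approaches the Nariai geometry [8]. The shear of a homogeneous universe is limited in [9], and inequality constraints are applied to spherical black holes in [10]. In quasi-topological gravity [11] the spherical vacuum solutions obey a mass-independent curvature bound, which is generally lost with minimally coupled matter [12]. Inhomogeneity is a serious obstacle even in spherical symmetry. Collapsing dust develops shell-crossing singularities in bouncing models, and for some density profiles in models without a bounce [13]. A phenomenological remedy is proposed in [14].

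These results concern symmetric metrics or their first-order perturbations. We know of no published theory for which global existence and a universal curvature bound have been proved for large data without symmetry. Both statements are needed, since a bound is of little use if the solution reaches it and then ceases to exist. In this paper we construct such a theory and prove both. As in [4], ordinary matter is omitted, but we keep the mimetic dust with an arbitrary distribution.

Several ingredients are borrowed. The gravitational coupling will vanish at limiting curvature, as in [15, 7], and the action will contain higher spatial derivatives, as in [16, 7]. We smooth the momentum with an elliptic operator, as is done for averaged fluids [17] and for Sobolev metrics on the space of metrics [18]. Curvature weights were used to obtain completeness on spaces of surfaces in [19]. The treatment of field equations as an ordinary differential equation in a Banach space goes back to [20]. What is new is a coupling that responds to local averages of both the momentum and the spatial curvature, and the estimates showing that it limits the whole Riemann tensor.

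## 2. Theory with limiting curvature

We set $8\pi G=1$ and use the signature $(+,-,-,-)$. Let $\gamma$ be the positive metric induced on the surfaces $\phi=\mathrm{const}$, and let $K$ be their extrinsic curvature tensor. The covariant derivative, Laplacian, Ricci tensor and scalar curvature of $\gamma$ are denoted by $D$, $\Delta=D^iD_i$, $\mathrm{Ric}$ and $P$. All of them are built covariantly from $g_{\mu\nu}$ and $\phi$. We take the first-order action

$$
I=\int\Big(p^{\mu\nu}K_{\mu\nu}-\mathcal H+\lambda\,(g^{\mu\nu}\partial_\mu\phi\,\partial_\nu\phi-1)\Big)\sqrt{-g}\,d^4x, \tag{1}
$$

where $p$ is a symmetric tensor tangent to these surfaces.

To define $\mathcal H$ we introduce the operators

$$
S=(1-\ell^2\Delta)^{-1},\qquad M=S^3, \tag{2}
$$

which average over distances of order $\ell$. On a noncompact surface we choose the inverse that maps bounded fields to bounded fields. The averaged momentum and its kinetic energy are

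$$
Q=S^2p,\qquad \bar Q=Q-\tfrac12\gamma\,\mathrm{tr}\,Q,\qquad q=\tfrac12\,Q\cdot\bar Q. \tag{3}
$$

The spatial curvature is measured by

$$
w=\frac1{\varepsilon^2}\sum_{j=0}^2\ell^{4+2j}\,|D^j\mathrm{Ric}|^2,\qquad z=Mw, \tag{4}
$$

where $\varepsilon$ is a small absolute constant, fixed in Section 4. For $z<1$ we put

$$
\mathcal H=\frac qy-\frac P2,\qquad y=Mf,\qquad f=\ell^2|Q|^2+\frac1{(1-z)^9}. \tag{5}
$$

Since $M$ preserves positivity and $M1=1$, we have $y\ge1$. The factor $1/y$ acts as a running gravitational coupling in the kinetic term. It becomes small where the momentum is large or where $z$ approaches one. The exponents are chosen to make the estimates below close.

The action can be made local by imposing each relation $A=SB$ in the form $(1-\ell^2\Delta)A=B$ with a Lagrange multiplier. The auxiliary fields obey elliptic equations and carry no initial data.

Let us use $t=\phi$ as time. Variation of $\lambda$ sets the lapse equal to one. Variation of the lapse and the shift gives

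$$
2\lambda=-\mathcal H,\qquad D_kp^{ik}=0. \tag{6}
$$

The first equation only determines the density $2\lambda$ of mimetic dust. The equation for $\phi$ follows from the others by general covariance. With zero shift,

$$
ds^2=dt^2-\gamma_{ik}\,dx^idx^k,\qquad K_{ik}=\tfrac12\dot\gamma_{ik},
$$

and the remaining equations are

$$
\dot\gamma=2\frac{\delta H}{\delta\pi},\qquad \dot\pi=-2\frac{\delta H}{\delta\gamma},\qquad \pi=\sqrt\gamma\,p,\qquad H=\int\mathcal H. \tag{7}
$$

Spatial integrals are taken with the measure $\sqrt\gamma\,d^3x$. If space is noncompact, $\delta H$ means the integral of the variation of $\sqrt\gamma\,\mathcal H$. For compactly supported variations of the fields this integral converges, by rule (R3) below.

The operator $S$ is symmetric, so the first equation in (7) reads

$$
K=S^2W,\qquad W=\frac{\bar Q}y-2\ell^2uQ,\qquad u=M\Big(\frac q{y^2}\Big). \tag{8}
$$

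To write the second equation we set $\ell=1$. From $\delta S=S\,\delta\Delta\,S$ we obtain

$$
\delta(S^2)=S\,\delta\Delta\,S^2+S^2\,\delta\Delta\,S,\qquad \delta M=\sum_{j=1}^3S^j\,\delta\Delta\,S^{4-j}. \tag{9}
$$

Let $\delta\gamma=h$ at fixed $\pi$, so that $\delta p=-\frac12p\,\mathrm{tr}\,h$, and put $\sigma=9u(1-z)^{-10}$. The chain rule gives

$$
\begin{aligned}
\delta H=\int\Big[\,&\tfrac12\,\mathcal G\cdot h+y^{-1}h*Q*Q+u\,h*Q*Q-\tfrac12(K\cdot p)\,\mathrm{tr}\,h\\
&+SW\cdot\delta\Delta\,Q+K\cdot\delta\Delta\,Sp-\sum_{j=1}^3S^j\Big(\frac q{y^2}\Big)\,\delta\Delta\,S^{4-j}f\\
&-\sum_{j=1}^3(S^j\sigma)\,\delta\Delta\,S^{4-j}w-(M\sigma)\,\delta w\Big].
\end{aligned} \tag{10}
$$

Here $\mathcal G$ is the Einstein tensor of $\gamma$. A star denotes a sum of contractions with numerical coefficients, whose values will not matter.

## 3. The limit of General Relativity and the initial conditions

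At $\ell=0$ we have $S=1$, $z=0$ and $y=1$. Then $p=K-\gamma\,\mathrm{tr}K$, and eliminating it from (1) leaves $\frac12\big(|K|^2-(\mathrm{tr}K)^2+P\big)$ together with the mimetic constraint. Up to a total derivative this is the Einstein Lagrangian with irrotational dust. For fields varying on a scale $L\gg\ell$, the corrections to the equations have relative order $\ell^2/L^2$.

For any $\ell$ there are six canonical pairs and three first-class constraints, and hence three degrees of freedom, as in [4]. Around Minkowski space the only change in the linearized evolution equations is a factor $S^4$ in (8). Each Fourier mode therefore evolves as in Einstein's theory with dust, with time rescaled by $(1+\ell^2k^2)^{-2}$. The gravitons have positive energy and frequency $k/(1+\ell^2k^2)^2$, and no mode grows exponentially.

As initial data we allow any smooth pair $(\gamma_0,p_0)$ on any connected three-manifold $\Sigma$ without boundary, provided that

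$$
\gamma_0\ \text{is complete},\qquad \sup w<1,\qquad \sup|p_0|<\infty,\qquad D_kp_0^{ik}=0. \tag{11}
$$

The second condition says that the spatial geometry starts below the limiting scale. There is no restriction on the size of $p_0$, on the total mass, or on the injectivity radius.

To obtain black holes, take a complete initial data set $(\gamma_0,K_E)$ of General Relativity, in vacuum or with dust moving orthogonally to $\Sigma$. Suppose that its curvature and $K_E$ are bounded together with their derivatives. Then $p_0=K_E-\gamma_0\,\mathrm{tr}K_E$ satisfies (11) for all sufficiently small $\ell$.

By the maximum principle $S$ does not increase the supremum norm, and $ST-T=\ell^2S\Delta T$. It follows from (3)–(8) that initially $K=K_E+O(\ell^2)$, and that the dust density also differs from its Einstein value by $O(\ell^2)$. In particular, a closed trapped surface remains trapped for small $\ell$.

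One example is the two-ended Boyer–Lindquist slice of a Kerr black hole of any subextremal spin, pushed slightly to the future near its throat so that it contains trapped surfaces. Others are the Brill–Lindquist data for several black holes, and collapsing dust clouds of arbitrary shape.

## 4. Black holes with limiting curvature

We now prove the main result.

**Theorem.** *There are absolute constants $\varepsilon>0$ and $C$ with the following property. For all initial data (11), equations (6) and (7) have a smooth solution on $\mathbb R\times\Sigma$. Every surface $t=\mathrm{const}$ is a Cauchy surface. In orthonormal frames adapted to these surfaces,*

$$
|K|\le\frac C\ell,\qquad |R_{\alpha\beta\gamma\delta}|\le\frac C{\ell^2} \tag{12}
$$

*everywhere. The solution is unique in the phase space $\mathcal U$ defined below.*

Every polynomial invariant of the Riemann tensor is thus bounded independently of the solution. In the proof we set $\ell=1$ and write $A\lesssim B$ when $A$ is at most an absolute constant times $B$. The momentum itself need not stay bounded, so we will measure every field by a power of $y$.

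*Norms.* A weight is a positive function $\omega$ with Lipschitz logarithm, and its slope is $\sup|D\ln\omega|$. All slopes below are at most 5. For a weight $\varrho$ and $0\le n\le4$ put

$$
\|T\|^2_{H^n(\varrho)}=\sum_{j\le n}\int\varrho^2|D^jT|^2,
$$

and let $H^{-n}(\varrho)$ be the dual of $H^n(1/\varrho)$. Denote by $\langle\,\cdot\,\rangle_r(x)$ the mean over the ball $B(x,r)$, and put

$$
e_x=\frac{e^{-d(x,\cdot)/100}}{\sqrt{\mathrm{Vol}\,B(x,1)}}.
$$

We define

$$
\|T\|_{X^n(\omega)}=\sup_x\|T\|_{H^n(e_x/\omega)},\qquad \|T\|_{L(\omega)}=\sup\frac{\langle|T|\rangle_1}\omega. \tag{13}
$$

For $n\ge0$, a bound in $X^n(\omega)$ means that $T$ and its first $n$ derivatives have root mean square $\lesssim\omega$ on unit balls.

In the Appendix we show that the following two rules hold whenever $|\mathrm{Ric}|\le\varepsilon_0$, where $\varepsilon_0$ is a small absolute constant. Their constants do not depend on $\varepsilon$.

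**(R1)** If $F\ge0$ has finite $L(1)$ norm, then $|DMF|\le\frac76MF$, and $\langle S^jF\rangle_1\lesssim MF$ for $j=0,1,2,3$.

**(R2)** Pointwise, $|T|\lesssim\omega\|T\|_{X^2(\omega)}$. The following products and inclusions are bounded:

$$
X^0(\omega)X^0(\omega')\subset L(\omega\omega')\subset X^{-2}(\omega\omega'),\qquad X^4(\omega)X^n(\omega')\subset X^n(\omega\omega')\quad(|n|\le4).
$$

Three more rules hold with constants depending only on $\varepsilon$ and on a bound for $\|\mathrm{Ric}\|_{X^2(1)}$. In (R3) and (R4), $n\in\{-4,-2,0,2\}$.

**(R3)** For $\mu=1,2$, the map $\mu^2-\Delta:X^{n+2}(\omega)\to X^n(\omega)$ is an isomorphism if the slope of $\omega$ is at most $0.98\,\mu$.

**(R4)** If $h\in X^4(\omega)$, then $\delta\Delta$ maps $X^{n+2}(\omega')$ to $X^n(\omega\omega')$, and $\delta w\in L(\omega)$.

**(R5)** Let $A\in X^m(\omega)$ and $B\in X^n(\omega')$, where $(m,n)$ is $(0,2)$, $(2,0)$ or $(4,-2)$. Then the functional $h\mapsto\int A\cdot\delta\Delta B$ lies in $X^{-4}(\omega\omega')$. If $|v|\lesssim\omega$, the functional $h\mapsto\int v\,\delta w$ lies in $X^{-4}(\omega)$.

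Consider now a smooth solution at one moment of time. Assume that $\gamma$ is complete, that $|\mathrm{Ric}|\le\varepsilon_0$ and $\sup z<1$, and that $w$ and $|Q|^2$ have finite $L(1)$ norms. Through equation (22), membership in a space will mean that the norm is bounded by an *absolute* constant.

*The spatial curvature.* By (R1), $\langle w\rangle_1\lesssim z<1$. Together with (R2) this gives

$$
\sup|\mathrm{Ric}|+\|\mathrm{Ric}\|_{X^2(1)}\le C_1\varepsilon, \tag{14}
$$

with an absolute constant $C_1\ge1$. We fix $\varepsilon\le1/8$ so that $C_1\varepsilon\le\varepsilon_0/2$. All five rules now hold with absolute constants.

*What $y$ controls.* By (R1), $y$ has slope at most $7/6$. Since $\frac56\cdot\frac76<0.98$, the operator $S$ gains two derivatives with each weight $y^\alpha$, $|\alpha|\le5/6$. Since $y\ge1$, we may always increase the exponent $\alpha$ in a bound.

Rule (R1) also gives $S^jf\in L(y)\subset X^{-2}(y)$ for $0\le j\le3$. Apply (R3) with $\mu=2$ repeatedly to the identity $(4-\Delta)S^jf=S^{j-1}f+3S^jf$, and apply it with $\mu=1$ to $w\in L(1)$. This yields

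$$
S^jf\in X^{2j-2}(y),\qquad S^jw\in X^{2j-2}(1),\qquad j=1,2,3. \tag{15}
$$

From $|Q|^2\le f$ and $p=(1-\Delta)^2Q$ we obtain

$$
Q\in X^0(y^{1/2}),\qquad Sp\in X^{-2}(y^{1/2}),\qquad p\in X^{-4}(y^{1/2}). \tag{16}
$$

Next, (R1) gives $|Dz|\le7/6$. If $r=1-z(x)$, then $1-z\le3r$ on $B(x,r)$. By volume comparison this ball occupies a fraction $\gtrsim r^3$ of $B(x,1)$. Hence $y(x)\gtrsim\langle f\rangle_1(x)\gtrsim r^{-6}$. Since also $(1-z)^{-9}\le f$, we have

$$
(1-z)^{-1}\lesssim y^{1/6},\qquad (1-z)^{-10}\in L(y^{7/6}). \tag{17}
$$

*The extrinsic curvature.* By (16), $q/y^2\in L(y^{-1})\subset X^{-2}(y^{-5/6})$. Therefore

$$
S^j(q/y^2)\in X^{2j-2}(y^{-5/6}),\qquad |u|\lesssim y^{-5/6}. \tag{18}
$$

Substituting in (8), we find

$$
W\in X^0(y^{-1/3}),\qquad SW\in X^2(y^{-1/3}),\qquad K\in X^4(y^{-1/3}). \tag{19}
$$

Thus the metric changes slowly wherever $y$ is large.

We can now use (R4) with $h=2K$. In $\dot z=\dot Mw+M\dot w$ we have $\dot w\in L(y^{-1/3})$, and $\dot\Delta S^{4-j}w\in X^{4-2j}(y^{-1/3})$ by (15). Formula (9) and rule (R3) then give

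$$
|\dot z|\lesssim y^{-1/3}. \tag{20}
$$

*The force.* We go through the three lines of (10), regarding each term as a functional of $h$.

In the first line, $\mathcal G\in X^2(1)$. The two terms quadratic in $Q$ lie in $L(y^{1/6})$ by (16) and (18). Also $K\cdot p\in X^{-4}(y^{1/6})$ by (R2).

In the second line, the first two terms pair the weights $y^{-1/3}$ and $y^{1/2}$, with orders $(2,0)$ and $(4,-2)$. The sum pairs $y^{-5/6}$ and $y$, with orders $(0,4)$, $(2,2)$ and $(4,0)$. By (R5) the whole line lies in $X^{-4}(y^{1/6})$.

In the third line, $\sigma\in L(y^{1/3})$ by (17) and (18). Hence $S^j\sigma\in X^{2j-2}(y^{1/3})$. By (15) and (R5) this line lies in $X^{-4}(y^{1/3})$.

Since $\dot p=\dot\pi/\sqrt\gamma-p\,\mathrm{tr}K$, we conclude that $\dot p\in X^{-4}(y^{1/3})$. By (9), (16) and (R4),

$$
\dot Q=S^2\dot p+S\dot\Delta Q+S^2\dot\Delta Sp\in X^0(y^{1/3}).
$$

*The growth of $y$.* The three terms of

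$$
\dot f=2Q\cdot\dot Q+K*Q*Q+9(1-z)^{-10}\dot z
$$

lie in $L(y^{5/6})$, $L(y^{2/3})$ and $L(y^{5/6})$ respectively. Moreover $\dot\Delta S^{4-j}f\in X^{4-2j}(y^{2/3})$. All these exponents are allowed for $S$, so $\dot y=\dot Mf+M\dot f\in X^4(y^{5/6})$. In particular,

$$
\big|\partial_t\,y^{1/6}\big|\lesssim1. \tag{21}
$$

*The acceleration.* In the same way $\dot q\in L(y^{5/6})$, and therefore

$$
\partial_t(q/y^2)\in L(y^{-7/6})\subset L(y^{-5/6}).
$$

Using (18), and only the weaker bound $K\in X^4(1)$ in $\dot\Delta$, we get $\dot u\in X^4(y^{-5/6})$.

Now differentiate $W$. The terms $\dot Q/y$, $Q\dot y/y^2$, $u\dot Q$ and $\dot uQ$ lie in $X^0(y^\alpha)$ with $\alpha=-\frac23,-\frac23,-\frac12,-\frac13$ respectively. The terms $K*Q/y$ and $uK*Q$, which come from differentiating the metric, have $\alpha=-\frac56$ and $-\frac23$. Hence $\dot W\in X^0(y^{-1/3})$, and

$$
\dot K=S^2\dot W+S\dot\Delta K+S^2\dot\Delta SW\in X^4(y^{-1/3}). \tag{22}
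$$

For a synchronous metric the Gauss, Codazzi and Ricci equations have the schematic form

$$
R_{iklm}\sim\mathrm{Ric}+K*K,\qquad R_{0ikl}\sim DK,\qquad R_{0i0k}\sim\dot K+K*K,
$$

because in three dimensions $\mathrm{Ric}$ determines the spatial Riemann tensor. Thus (14), (19) and (22) imply (12). It remains to show that the solution exists and satisfies our assumptions at all times.

*Local existence.* Let $\mathcal X^n$ be the space $X^n(1)$ of the initial metric. We regard $(\gamma,\pi/\sqrt{\gamma_0})$ as a point of the Banach space $\mathcal X^4\times\mathcal X^{-4}$. In terms of the connection $D_0$ of $\gamma_0$,

$$
\Delta=A_0D_0^2+A_1D_0+A_2,\qquad A_j\in\mathcal X^{4-j}.
$$

By the product estimate (A4), the coefficients $A_j$ and the tensors $D^j\mathrm{Ric}\in\mathcal X^{2-j}$ depend smoothly on a uniformly positive $\gamma\in\mathcal X^4$. Operators of this form map $\mathcal X^{n+2}$ to $\mathcal X^n$ for $n=-4,-2,0,2$, as shown in the Appendix.

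Let $\mathcal U$ be the open set on which $\gamma$ is uniformly positive, $1-\Delta$ is invertible between these spaces, $\sup z<1$ and $\inf y>0$. By (11) and (R3), it contains the initial data. The expressions (8) and (10) are composed of the bounded multilinear operations used above, now with all weights equal to one, of inverses of bounded operators, and of smooth functions in the Banach algebra $\mathcal X^4$. Hence (7) is an ordinary differential equation with a smooth right-hand side on $\mathcal U$. It has a unique maximal solution, which depends smoothly on $t$ and on the data.

Smoothness in space follows as in [20]. Let $\psi_s$, $s\in\mathbb R^k$, be a composition of flows of compactly supported vector fields. The data $\psi_s^*(\gamma_0,\pi_0)$ depend smoothly on $s$ in the Banach space. By covariance and uniqueness they evolve into $\psi_s^*(\gamma(t),\pi(t))$, which is therefore smooth in $(s,t)$. All repeated Lie derivatives of the solution then lie in the same Banach space, so the solution is smooth.

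The momentum constraint is preserved, because for compactly supported $\xi$

$$
\frac d{dt}\int p\cdot\mathcal L_\xi\gamma=-2\,\delta_\xi H=0,
$$

where $\delta_\xi$ is the variation under the diffeomorphism generated by $\xi$.

Finally, $\sup|\mathrm{Ric}|$ is continuous in $t$ and is initially below $\varepsilon_0$. Whenever it is at most $\varepsilon_0$, it is at most $\varepsilon_0/2$ by (14). It therefore never reaches $\varepsilon_0$, and (14)–(22) hold throughout the interval of existence.

*Global existence.* Suppose that this interval has a finite endpoint $t_*$. In this step the bounds may depend on $t_*$ and on the data. By (21), $y$ stays bounded. By (17), $1-z$ stays away from zero. By (19), $\gamma(t)$ stays uniformly equivalent to $\gamma_0$.

For a time-independent tensor $T$,

$$
\partial_tD^jT=\sum_{i=1}^jD^iK*D^{j-i}T.
$$

By (19), (A4) and Gronwall's inequality, the norms $X^n(1)$ of $\gamma(t)$ and $\gamma_0$ are uniformly equivalent for $0\le n\le4$. Hence $K$, and then $\gamma$, are bounded in $\mathcal X^4$. The equivalence extends to $n=-2,-4$. Indeed, by (R3) these spaces are the images of $X^0(1)$ under powers of $1-\Delta$, and the Laplacian of either metric is bounded on the spaces of the other.

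It follows that $(\dot\gamma,\dot\pi)$ is bounded in the Banach space, so the solution has a limit at $t_*$. The inverses of $1-\Delta$ are uniformly bounded, so the limiting operator is invertible. The limit therefore lies in $\mathcal U$, and the solution continues past $t_*$, which is a contradiction.

On any finite time interval, causal curves have bounded speed in the complete metric $\gamma_0$. An inextendible causal curve therefore crosses every surface $t=\mathrm{const}$. This completes the proof.

In particular, the mimetic field forms no caustics and shells of dust never cross. By (6), (14) and (16), the mean dust density in any ball of radius $\ell$ is $\lesssim\ell^{-2}$.

## 5. Geodesics inside the black hole

Consider first the homogeneous interior studied in [4, 6],

$$
ds^2=dt^2-a^2(t)\,dR^2-b^2(t)\,d\Omega^2,\qquad p^i_k=\mathrm{diag}(p_1,p_2,p_2).
$$

By uniqueness this form is preserved by the evolution. Both $p$ and $\mathrm{Ric}$ are covariantly constant, so $S$ acts as the identity. Restoring $\ell$, we have

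$$
q=\tfrac14p_1^2-p_1p_2,\qquad z=\frac{2\ell^4}{\varepsilon^2b^4},\qquad y=\ell^2(p_1^2+2p_2^2)+(1-z)^{-9}.
$$

Making $R$ periodic, we see that the motion has the conserved Hamiltonian $ab^2(q/y-1/b^2)$. In the absence of dust it vanishes, so

$$
q=y/b^2>0. \tag{23}
$$

Take the Schwarzschild data on a cylinder $r=b_0<r_g$, where $r_g$ is the gravitational radius. There $p_1=-2\dot b/b>0$. For small $\ell$, a change of $p_2$ by $O(\ell^2)$ makes (23) exact. The reduced equations depend smoothly on $\ell^2$. The solution therefore agrees with Schwarzschild up to $O(\ell^2)$ on every compact interval of $t\ge0$ before the classical singularity. By the theorem it continues forever, with a curvature bound independent of $r_g$.

Equation (23) prevents $p_1$ from vanishing, so $p_1>0$ and $p_2<p_1/4$ at all times. The inequality $z<1$ gives

$$
b^2>\frac{\sqrt2\,\ell^2}\varepsilon>8\ell^2.
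$$

From (8) and (23) we then obtain

$$
\frac{\dot a}a=\frac1y\Big(\frac{p_1}2-p_2-\frac{2\ell^2p_1}{b^2}\Big)>\frac{p_1}y\Big(\frac14-\frac{2\ell^2}{b^2}\Big)>0.
$$

A causal geodesic with affine parameter $\tau$ satisfies

$$
\Big(\frac{dt}{d\tau}\Big)^2=c_0+\frac{c_1}{a^2}+\frac{c_2}{b^2}
$$

with constants $c_i\ge0$. The right-hand side is bounded for $t\ge0$, so $\tau\to\infty$ as $t\to\infty$. *The interior is complete to the future for all timelike and null geodesics.* No matching of approximate solutions is involved.

Let us return to a general solution. The worldlines $x^i=\mathrm{const}$ are complete geodesics. For any other causal geodesic put $E=dt/d\tau$. The geodesic equation and (12) give

$$
\frac{dE}{d\tau}=-K_{ik}\frac{dx^i}{d\tau}\frac{dx^k}{d\tau},\qquad \Big|\frac{d\ln E}{dt}\Big|\le|K|\le\frac C\ell. \tag{24}
$$

Such a geodesic can be incomplete only by running to $|t|=\infty$ with unbounded boost, as happens in the flat patch of de Sitter space.

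This last possibility can be removed by giving up the symmetry $\phi\to\phi+\mathrm{const}$. Replace $\mathcal H$ in (1) by $\nu(\phi)\mathcal H$, where $\nu$ is smooth, $0<\nu\le1$ and $\ell|\nu'|\le1$. Choose

$$
\nu=1\quad\text{for }|\phi|\le t_0,\qquad \nu=\frac\ell{C|\phi|}\quad\text{for sufficiently large }|\phi|. \tag{25}
$$

The time $t_0$ can be as large as we wish.

Both right-hand sides in (7) are now multiplied by $\nu$. The new solutions are therefore the old fields $(\gamma,p)$ evaluated at the time $\int_0^t\nu\,dt'$, which still ranges over the whole real line. The extrinsic curvature becomes $\nu K$, and its time derivative becomes $\nu^2\dot K+\nu'K$. The theorem remains true, with a curvature bound independent of $t_0$.

For large $|t|$, equation (24) now gives $|d\ln E/dt|\le1/|t|$. Hence $E=O(|t|)$, and $\int dt/E$ diverges at both ends. *In the theory with (25), all initial data (11) produce a globally hyperbolic spacetime with universally bounded curvature, in which every timelike and null geodesic is complete in both directions.*

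## 6. Summary and speculations

We have shown that a limiting curvature can be a property of the full Cauchy problem of a covariant theory. Where the momentum grows or the spatial curvature approaches its limit, the coupling $1/y$ decreases and the geometry slows down. This bounds the expansion, the shear, their rates of change and the spatial curvature together. The bound is the same for every mass, spin and dust distribution allowed by (11). The price is a preferred foliation, along which the averaging acts instantaneously, with exponentially small tails beyond the length $\ell$.

Several things have not been proved. In the shift-symmetric theory, future completeness of all causal geodesics is established only for the homogeneous interior. For general data we needed the slowing (25), and without it (12) does not control the tidal forces felt by observers of unbounded boost. For inhomogeneous nonlinear fields, the Einstein limit has been checked for the equations and the initial data, but not for the solutions. In particular, we have not shown that the exterior stays close to Kerr at late times or has a permanent event horizon. We have not computed $C$, and ordinary matter would need a separate analysis.

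One may speculate that including the energy density of matter in $f$ would preserve the universal bound. The scale $C/\ell^2$ could then be placed below the Planck curvature, and the end of evaporation of a rotating black hole could be studied on a background which is regular everywhere.

## Appendix

Here we prove (R1)–(R5). We use three known facts about a complete three-manifold with $|\mathrm{Ric}|\le\varepsilon_0\le1$. None of them requires a bound on the injectivity radius.

First, for small $\varepsilon_0$ the Bishop–Gromov comparison [21] gives

$$
\frac{\mathrm{Vol}\,B(x,r)}{\mathrm{Vol}\,B(x,1)}\lesssim e^{r/100}\quad(r\ge1),\qquad \frac{\mathrm{Vol}\,B(x,r)}{\mathrm{Vol}\,B(x,1)}\gtrsim r^3\quad(r\le1).
$$

Hence $\int e_x^2\lesssim1$, and balls with nearby centres have comparable volumes. By Fubini's theorem, for $F\ge0$, fixed $r\ge1$ and a weight of bounded slope,

$$
\int\varrho F\lesssim\int\varrho\,\langle F\rangle_r\lesssim\int\varrho F. \tag{A1}
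$$

This justifies the description of $X^n(\omega)$ given after (13).

Second, Buser's Poincaré inequality and the volume bounds imply the local Sobolev inequalities [22]. Applied to the functions $|T|$ and $|DT|$, with $|D|T||\le|DT|$, they give for an absolute radius $r_0$

$$
\langle|T|^4\rangle_1^{1/2}\lesssim\sum_{j\le1}\langle|D^jT|^2\rangle_{r_0},\qquad \sup_{B(x,1)}|T|^2\lesssim\sum_{j\le2}\langle|D^jT|^2\rangle_{r_0}(x). \tag{A2}
$$

Third, a positive solution $U(s,x)$ of the heat equation obeys the Li–Yau inequality [23]. In dimension three, with the free parameter equal to $4/3$, it reads

$$
\frac{|DU|^2}U-\frac43\,\partial_sU\le\Big(\frac8{3s}+c\,\varepsilon_0\Big)U, \tag{A3}
$$

where $c$ is absolute. Also, for $1\le s\le2$ and $d(x,x')\le1$, the heat kernel is $\gtrsim1/\mathrm{Vol}\,B(x,1)$ [21, 23].

*Proof of (R1).* By monotone convergence we may assume that $F$ is bounded, and we may assume that it is nonzero. Put $U=e^{s\Delta}F$ and use

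$$
S^kF=\frac1{(k-1)!}\int_0^\infty s^{k-1}e^{-s}\,U\,ds.
$$

The Cauchy–Schwarz inequality, (A3) and an integration by parts in $s$ give

$$
\begin{aligned}
\frac{|DMF|^2}{MF}&\le\frac12\int_0^\infty s^2e^{-s}\,\frac{|DU|^2}U\,ds\\
&\le\frac12\int_0^\infty e^{-s}\Big[\frac43(s^2-2s)+\frac83s+c\,\varepsilon_0s^2\Big]U\,ds=\Big(\frac43+c\,\varepsilon_0\Big)MF.
\end{aligned}
$$

We take $c\,\varepsilon_0\le1/36$, so that the last coefficient is at most $(7/6)^2$. For $j\le2$, the bound on $\langle S^jF\rangle_1$ follows from $MF=S^{3-j}(S^jF)$ and the lower bound on the heat kernel. For $j=3$ it follows from the gradient bound.

*Proof of (R2).* The pointwise bound is (A2). Suppose that two factors have $(2,0)$, $(1,1)$ or $(0,2)$ square-integrable derivatives. Then Hölder's inequality and (A2) bound the mean square of their product on each unit ball. By (A1) and the Leibniz rule,

$$
X^m(\omega)\,H^n(\varrho)\subset H^k(\varrho/\omega)\qquad\text{if }\ 0\le k\le\min(m,n),\quad m+n\ge k+2. \tag{A4}
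$$

Taking $m=4$ and $k=n$ gives the rule for multiplication by $X^4$ when $n\ge0$. Duality gives it for $n<0$.

The product of two $X^0$ fields lies in $L$ by Cauchy–Schwarz. Finally, if $\|T\|_{L(\omega)}\le1$, then (A1) and (A2) give

$$
\Big|\int T\cdot T'\Big|\lesssim\int\omega\,\Big(\sum_{j\le2}\langle|D^jT'|^2\rangle_{r_0}\Big)^{1/2}\lesssim\Big(\int e_x^2\Big)^{1/2}\|T'\|_{H^2(\omega/e_x)}.
$$

This is the inclusion $L(\omega)\subset X^{-2}(\omega)$.

*Proof of (R3).* We use exponential weights in the manner of [24]. Let $\varrho$ have slope at most $0.99\,\mu$. For compactly supported $T$,

$$
\int\varrho^2\,T\cdot(\mu^2-\Delta)T=\int\Big(|D(\varrho T)|^2+\big(\mu^2-|D\ln\varrho|^2\big)\varrho^2|T|^2\Big)\gtrsim\|T\|^2_{H^1(\varrho)}.
$$

By the Lax–Milgram theorem, $(\mu^2-\Delta)T=F$ has a unique solution in $H^1(\varrho)$ for every $F\in H^0(\varrho)$. Integrating by parts twice and commuting derivatives, we get

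$$
\int\varrho^2|D^2T|^2\lesssim\int\varrho^2\big(|\Delta T|^2+|DT|^2+|T|^2\big).
$$

This uses only the bounds on the curvature and on the slope. Completeness allows it to be justified with Lipschitz cutoffs. Thus $\mu^2-\Delta:H^2(\varrho)\to H^0(\varrho)$ is an isomorphism.

If $F\in H^2(\varrho)$, then

$$
(\mu^2-\Delta)D^2T=D^2F+\sum_{j=0}^2D^j\mathrm{Ric}*D^{2-j}T.
$$

By (A4) the right-hand side is bounded in $H^0(\varrho)$. The preceding estimates, applied to $D^2T$, bound $T$ in $H^4(\varrho)$.

The cases $n=-2,-4$ follow by duality, since $1/\varrho$ has the same slope as $\varrho$. The inverses for two weights agree, by uniqueness for the minimum of the two weights. Taking $\varrho=e_x/\omega$ and the supremum over $x$ proves (R3).

*Proof of (R4) and (R5).* Consider an operator $A_0D^2+A_1D+A_2$ with $A_j\in X^{4-j}(\omega)$. By (A4) it maps $H^{n+2}(\varrho)$ to $H^n(\varrho/\omega)$ for $n=0,2$. Its adjoint has the same form, so the same holds for $n=-2,-4$. This applies to

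$$
\delta\Delta\,T=h*D^2T+Dh*DT+D^2h*T, \tag{A5}
$$

and proves the first part of (R4).

Now let $h\in H^4(\varrho)$ and $A\in X^m(\omega)$, with $m=2$ or $4$. By (A4), an expression of the form (A5) with $T=A$ lies in $H^{m-2}(\varrho/\omega)$. For $\varrho=\omega\omega'/e_x$, it can be paired with $B\in X^{2-m}(\omega')$, uniformly in $x$. The adjoint of $\delta\Delta$ is again of the form (A5), so this proves the cases $(2,0)$ and $(4,-2)$ of (R5). The case $(0,2)$ follows by exchanging the roles of $A$ and $B$.

For $j\le2$, the variation of $D^j\mathrm{Ric}$ is a sum of contractions of $D^{j+2}h$ and of $D^ih*D^{j-i}\mathrm{Ric}$, $0\le i\le j$. By (A4), therefore,

$$
\delta w=\sum_{j\le2}D^j\mathrm{Ric}*Z_j,\qquad \|Z_j\|_{H^0(\varrho)}\lesssim\|h\|_{H^4(\varrho)}.
$$

With $\varrho=e_x/\omega$ this gives $Z_j\in X^0(\omega)$, and hence $\delta w\in L(\omega)$. With $\varrho=\omega/e_x$ we can pair $Z_j$ with $v\,D^j\mathrm{Ric}\in X^0(\omega)$, which gives the last statement of (R5).

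## References

[1] R. Penrose, *Gravitational collapse and space-time singularities*, Phys. Rev. Lett. **14** (1965) 57.

[2] M. A. Markov, JETP Lett. **36** (1982) 265.

[3] V. Mukhanov and R. Brandenberger, *A nonsingular universe*, Phys. Rev. Lett. **68** (1992) 1969.

[4] A. H. Chamseddine and V. Mukhanov, *Nonsingular black hole*, Eur. Phys. J. C **77** (2017) 183.

[5] A. H. Chamseddine and V. Mukhanov, *Mimetic dark matter*, JHEP **1311** (2013) 135.

[6] M. de Cesare, S. S. Seahra and E. Wilson-Ewing, *The singularity in mimetic Kantowski-Sachs cosmology*, arXiv:2002.11658.

[7] A. H. Chamseddine, V. Mukhanov and T. B. Russ, *Black hole remnants*, arXiv:1908.03498; *Non-flat universes and black holes in asymptotically free mimetic gravity*, arXiv:1912.03162.

[8] M. Han and H. Liu, *Covariant $\bar\mu$-scheme effective dynamics, mimetic gravity, and non-singular black holes*, arXiv:2212.04605.

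[9] Y. Sakakihara, D. Yoshida, K. Takahashi and J. Quintin, *Theories with limited extrinsic curvature and a nonsingular anisotropic universe*, arXiv:2005.10844.

[10] V. P. Frolov and A. Zelnikov, *Spherically symmetric black holes in the limiting curvature theory of gravity*, arXiv:2111.12846.

[11] P. Bueno, P. A. Cano and R. A. Hennigar, *Regular black holes from pure gravity*, arXiv:2403.04827.

[12] P. Bueno, R. A. Hennigar, Á. J. Murcia and A. Vicente-Cano, *Regular geometries from singular matter in quasi-topological gravity*, arXiv:2603.10110.

[13] F. Fazzini, K. Giesel and E. Rullit, *Formation of shell-crossing singularities in effective gravitational collapse models with bounded and unbounded polymerizations*, arXiv:2604.13716.

[14] F. Fazzini and W. Sherif, *Fuzzy-novae*, arXiv:2605.07848.

[15] M. A. Markov and V. F. Mukhanov, Nuovo Cimento B **86** (1985) 97.

[16] P. Hořava, *Quantum gravity at a Lifshitz point*, Phys. Rev. D **79** (2009) 084008.

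[17] D. D. Holm, J. E. Marsden and T. S. Ratiu, *Euler–Poincaré models of ideal fluids with nonlinear dispersion*, Phys. Rev. Lett. **80** (1998) 4173.

[18] M. Bauer, P. Harms and P. W. Michor, *Sobolev metrics on the manifold of all Riemannian metrics*, arXiv:1102.3347.

[19] M. Bauer, C. Maor and B. Wirth, *Completeness of reparametrization-invariant Sobolev metrics on the space of surfaces*, arXiv:2512.01566.

[20] D. G. Ebin and J. Marsden, *Groups of diffeomorphisms and the motion of an incompressible fluid*, Ann. Math. **92** (1970) 102.

[21] L. Saloff-Coste, *Aspects of Sobolev-Type Inequalities*, Cambridge University Press, 2002.

[22] P. Buser, *A note on the isoperimetric constant*, Ann. Sci. École Norm. Sup. **15** (1982) 213; P. Hajłasz and P. Koskela, *Sobolev met Poincaré*, Mem. Amer. Math. Soc. **145** (2000), no. 688.

[23] P. Li and S.-T. Yau, *On the parabolic kernel of the Schrödinger operator*, Acta Math. **156** (1986) 153.

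[24] J. M. Combes and L. Thomas, *Asymptotic behaviour of eigenfunctions for multiparticle Schrödinger operators*, Commun. Math. Phys. **34** (1973) 251.
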